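\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Normal subgroups of big mapping class groups]{Normal subgroups of big mapping class groups\\ and the metaconjecture of Ivanov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every orientable surface of infinite type, each normal subgroup of the extended mapping class group is discrete or geometric. Geometric means that its automorphism group and its abstract commensurator are both the extended mapping class group. In particular, every uncountable normal subgroup is geometric. We deduce that all non-trivial normal subgroups are geometric if and only if the surface has no nondisplaceable subsurface of finite type. More generally, any isomorphism between non-discrete normal subgroups, possibly on different surfaces, is induced by a homeomorphism. The proof reconstructs the curve graph from a lattice of subsurfaces.
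\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface without boundary. We assume that $S$ has \emph{infinite type}, that is, $\pi_1(S)$ is not finitely generated. The \emph{extended mapping class group} $\Map^\pm(S)$ consists of the isotopy classes of homeomorphisms of $S$, and $\Map(S)$ is its orientation-preserving subgroup. These groups are uncountable, and carry the quotient of the compact-open topology. A subgroup $N$ is \emph{non-discrete} exactly when, for every finite-type subsurface $K$, some non-trivial element of $N$ restricts to the identity on $K$.

Write $\Comm N$ for the abstract commensurator of $N$. Its elements are the isomorphisms between finite index subgroups of $N$, two being identified if they agree on a finite index subgroup. A normal subgroup $N$ of $\Map^\pm(S)$ is \emph{geometric} if the natural maps
\[
\Map^\pm(S)\longrightarrow \Aut N\longrightarrow \Comm N
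\]
are isomorphisms.

\begin{main}\label{Dichotomy}
Let $S$ be any surface of infinite type. Every non-discrete normal subgroup of $\Map^\pm(S)$ is geometric. In particular, every uncountable normal subgroup is geometric.
\end{main}

There is no condition on the genus or the ends of $S$, and none on the size or shape of the supports of elements of $N$.

\subsection*{Surfaces with only geometric normal subgroups.}
On a finite-type surface there are free normal subgroups \cite{DGO}, and these are far from geometric. McLeay showed that on the sphere minus a Cantor set, by contrast, every non-trivial normal subgroup is geometric \cite{McCantor}. We determine all surfaces with this property. Following Mann--Rafi \cite{MR}, a connected subsurface is \emph{nondisplaceable} if it meets each of its images under homeomorphisms of $S$.

\begin{main}\label{Surfaces}
Every non-trivial normal subgroup of $\Map^\pm(S)$ is geometric if and only if $S$ has no nondisplaceable subsurface of finite type.
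\end{main}

The condition holds, for example, for the Loch Ness monster, Jacob's ladder, the blooming Cantor tree and the flute $\mathbb C\setminus\mathbb N$. When it fails, Horbez--Qing--Rafi construct free normal subgroups \cite{HQR}, so Theorem \ref{Dichotomy} cannot be extended to discrete subgroups. We do not decide which discrete normal subgroups are geometric.

\subsection*{Isomorphisms.}
Both theorems follow from a statement in which normality is weakened and the surface may change.

\begin{main}\label{Iso}
Let $S$ and $S'$ be surfaces of infinite type. Let $N\le\Map^\pm(S)$ and $N'\le\Map^\pm(S')$ be subgroups normalised by all Dehn twists, and suppose that $N$ is non-discrete. Then every isomorphism from a finite index subgroup of $N$ to a finite index subgroup of $N'$ is conjugation by a homeomorphism $S\to S'$, which is unique up to isotopy.
\end{main}

Thus $\Aut N$ is the normaliser of $N$ in $\Map^\pm(S)$. This applies to every subgroup that contains all Dehn twists, and to every non-discrete normal subgroup of such a group. It contains the theorem of Bavard--Dowdall--Rafi on finite index subgroups of full and pure mapping class groups \cite{BDR}, and the computation of the commensurator of the Torelli group in \cite{Torelli}. It also shows that a non-discrete normal subgroup of $\Map^\pm(S)$ determines $S$, and is isomorphic to no other normal subgroup of $\Map^\pm(S)$. We record two further consequences.

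\begin{cor}\label{Series}
If $N$ is a non-discrete normal subgroup of $\Map^\pm(S)$, such as the Torelli group, then every term of the lower central series and of the derived series of $N$ is geometric.
\end{cor}

\begin{cor}\label{Braid}
Let $N$ be any non-trivial normal subgroup of the infinite braid group $B_\infty=\varinjlim B_n$. Then $\Aut N$ is $\Map(\mathbb C\setminus\mathbb N)$ or $\Map^\pm(\mathbb C\setminus\mathbb N)$.
\end{cor}

\subsection{The metaconjecture of Ivanov}
The \emph{curve graph} $\cC(S)$ has a vertex for each essential simple closed curve, and an edge for each disjoint pair. For surfaces of finite type, Ivanov \cite{Iv97} and Korkmaz \cite{Kor} proved that its automorphisms come from homeomorphisms, apart from a few small cases. Ivanov then proposed that the same should hold for any sufficiently rich object attached to a surface, by reduction to the curve graph \cite{Iv06}.

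Brendle--Margalit confirmed this for normal subgroups on closed surfaces that contain an element supported on less than about a third of the surface \cite{BM}. McLeay treated braid groups and punctured spheres \cite{McBraid}, and then other punctured surfaces \cite{McPunct}. In infinite type, the curve graph itself is rigid by work of Hern\'andez Hern\'andez--Morales--Valdez \cite{HMV2} and Bavard--Dowdall--Rafi \cite{BDR}. The closest predecessor of our results is McLeay's theorem for the Cantor tree \cite{McCantor}.

\subsection*{Graphs of curves.}
A \emph{cap} is a connected subsurface bounded by a single essential curve. It may have infinite type. We call a set of curves or subsurfaces \emph{invariant} if it is preserved by all Dehn twists. For an invariant set of curves $\cF$, let $\cC_\cF(S)$ be the subgraph of $\cC(S)$ that it spans. We say that $\cF$ is \emph{small at an end} $e$ if every neighbourhood of $e$ contains a cap that misses $e$ and contains a member of $\cF$ as a non-peripheral curve.

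\begin{main}\label{Graphs}
Let $\cF$ and $\cF'$ be invariant sets of curves in surfaces $S$ and $S'$ of infinite type. If $\cF$ is small at some end, then every isomorphism $\cC_\cF(S)\to\cC_{\cF'}(S')$ is induced by a homeomorphism $S\to S'$.
\end{main}

\subsection{The method}
Three ideas come from Brendle--Margalit \cite{BM}. We pass from commuting subgroups to disjoint supports, we use multicurves that divide the surface in two, and we represent a missing curve by a configuration of available ones. As in \cite{BDR}, we first detect the elements of finite support. The test used there, countability of the conjugacy class, says nothing when $N$ is countable, so we use centralisers.

The main difficulty is that non-discreteness provides very few kinds of support. Nothing prevents every support from surrounding one fixed part of the surface. In that case there are no small disjoint pieces from which to build the sharing pairs of \cite{BM,McBraid}. We use instead the fact that the available subsurfaces form lattices. Meets and joins detect when two boundaries cross exactly twice, and hence detect pairs of pants. The third boundary curve of such a pair of pants need not bound any support. This produces a new invariant set of curves that is small at an end, and a second application of the same argument produces all separating curves.

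\subsection*{Outline of the paper.}
Section \ref{Prelim} fixes conventions and reduces the construction of a homeomorphism to separating curves. Section \ref{Dividers} studies the lattice of subsurfaces. Section \ref{Curves} extracts curves from it and proves Theorem \ref{Graphs}. Section \ref{Normal} proves the results on subgroups.

\section{Injectivity and Separating Curves}\label{Prelim}

A \emph{curve} is an isotopy class of simple closed curves bounding neither a disc nor a once-punctured disc. Two curves \emph{cross} if their intersection number is positive. We fix a complete hyperbolic metric assembled from pairs of pants, and use geodesic representatives unless we say otherwise. Arcs in a subsurface are taken up to isotopy, with endpoints free to slide along the boundary.

Subsurfaces are closed subsets bounded by finitely many curves, taken up to isotopy. They are \emph{disjoint} if their interiors are. The closure of the complement of $U$ is written $U^c$. A \emph{region} is a connected subsurface of finite type that contains a non-peripheral curve. The surface $S$ is exhausted by regions whose complementary components are caps of infinite type. A mapping class is \emph{finitely supported} if it is the identity outside some region.

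If an arc $s$ joins the boundaries of disjoint caps $X$ and $D$, we write $X+_sD$ for the cap obtained by thickening $X\cup s\cup D$. If $D\subset Z$ are caps and an arc $r$ joins their boundaries, then $Z-_rD$ is obtained from $Z$ by removing $D$ and a neighbourhood of $r$.

We use two standard facts about Dehn twists; see \cite[Chapters 1, 3 and 4]{FM}. Let $\Sigma$ be a connected subsurface.
\begin{itemize}
\item[(T1)] If a curve $t$ crosses both $a$ and $b$, each a multicurve or an arc, then the intersection number of $T_t^k(a)$ and $b$ tends to infinity with $k$. Hence, unless $\Sigma$ is a pair of pants, products of twists in $\Sigma$ can make a given non-peripheral curve or essential arc cross any other. If $\Sigma$ is a region, finitely many such images of a non-peripheral curve fill it.
\item[(T2)] Let $b_0,b_1,b_2$ be distinct boundary curves of $\Sigma$. Any two arcs from $b_0$ to $b_1$ differ by a product of twists in $\Sigma$. So do any two pairs of disjoint arcs joining $b_0$ to $b_1$ and $b_0$ to $b_2$.
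\end{itemize}
We also use the Alexander method: a mapping class of an infinite-type surface that fixes every curve is trivial \cite{HMV1,BDR}.

\begin{lem}\label{Faithful}
Let $\Sigma$ be $S$ or a cap of infinite type. Let $\cF$ be a set of multicurves in $\Sigma$, not all peripheral, that is preserved by the twists in $\Sigma$. If a mapping class $f$ preserves $\Sigma$ and fixes every member of $\cF$, then it fixes every curve in $\Sigma$.
\end{lem}

\begin{proof}
Given a non-peripheral curve $c$, choose $a\in\cF$ crossing it. Then $f(c)$ also crosses $a$, and $T_{f(c)}^{\pm k}(a)=fT_c^k(a)=T_c^k(a)$ for all $k$. By (T1), the curves $c$ and $f(c)$ cross the same curves, so they are equal.
\end{proof}

Let $\Sep(S)$ be the subgraph of $\cC(S)$ spanned by separating curves. We need two rigidity theorems. First, every isomorphism between the curve graphs of two infinite-type surfaces is induced by a homeomorphism \cite{BDR,HMV2}. Second, for a finite-type surface with at least five punctures, every automorphism of the separating curve graph is induced by a homeomorphism. This is due to Korkmaz \cite{Kor} in genus zero and to Kida \cite[Theorem 1.2]{Kida} in positive genus.

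\begin{prop}\label{Sep}
Every isomorphism $\Psi:\Sep(S)\to\Sep(S')$ is induced by a homeomorphism.
\end{prop}

\begin{proof}
Let $B$ be a finite set of disjoint separating curves, and consider the other separating curves disjoint from $B$. By (T1), two of them lie in the same component of $S\setminus B$ exactly when they are joined by a sequence of such curves in which consecutive terms cross. So $\Psi$ preserves this relation.

Exhaust $S$ by regions $K$ that have at least five boundary curves, all separating. To obtain these, remove a few distant caps from the regions of the usual exhaustion. By the first paragraph, $\Psi$ maps $\Sep(K)$ onto $\Sep(K')$ for a component $K'$ of $S'\setminus\Psi(\partial K)$, and $\partial K'=\Psi(\partial K)$. The cliques in $\Sep(K')$ have bounded size, so $K'$ has finite type.

Suppose the interior of $K$ has genus $g$ and $p\geq5$ punctures. Every maximal clique in $\Sep(K)$ has $2g+p-3$ vertices. Call a clique a chain if it can be ordered so that each curve separates the earlier ones from the later ones. In a maximal chain, consecutive curves differ by one handle or one puncture, and each extreme curve cuts off one handle or two punctures. The shortest maximal chains therefore have $g+p-3$ vertices. Both numbers are preserved by $\Psi$, so $K$ and $K'$ have homeomorphic interiors.

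It follows that $\Psi$ is induced on $\Sep(K)$ by a homeomorphism of these interiors. A non-separating curve of $K$ is determined by the separating curves of $K$ that miss it. Hence the resulting maps $\cC(K)\to\cC(K')$ agree as $K$ grows. Their union is an isomorphism $\cC(S)\to\cC(S')$ extending $\Psi$, and this is induced by a homeomorphism.
\end{proof}

\section{The Lattice of Dividers}\label{Dividers}

A \emph{family} on $S$ is a non-empty invariant set $\cR$ of regions such that any region containing a member of $\cR$ belongs to $\cR$. A subsurface is \emph{live} if it contains a member of $\cR$. A \emph{divider} is a subsurface $U$ such that $U$ and $U^c$ are both connected and live. Dividers are ordered by inclusion, and we write $<$ for strict inclusion.

Let $\cR'$ be a family on $S'$. A \emph{correspondence} between $\cR$ and $\cR'$ is a set $\cV$ with surjections $\pi:\cV\to\cR$ and $\pi':\cV\to\cR'$, such that $\pi(a)$ and $\pi(b)$ are disjoint if and only if $\pi'(a)$ and $\pi'(b)$ are.

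\begin{lem}\label{Theta}
A correspondence induces an isomorphism $\theta$ between the posets of dividers. It commutes with complements, and $\pi(a)\subset U$ if and only if $\pi'(a)\subset\theta(U)$.
\end{lem}

\begin{proof}
Write $\cR(U)$ for the set of members of $\cR$ contained in $U$. Fix $R\in\cR$. On the members disjoint from $R$, consider the equivalence relation generated by failing to be disjoint. Its classes are the sets $\cR(U)$, where $U$ is a live component of $R^c$. Each such $U$ is a divider. Conversely, every divider $U$ arises in this way, from a large region $R\subset U^c$ whose boundary contains $\partial U$.

A divider is exhausted by the members of $\cR$ that it contains. Hence $U_1\subset U_2$ if and only if $\cR(U_1)\subset\cR(U_2)$. Also $\cR(U^c)$ consists of the members disjoint from all of $\cR(U)$. Thus the poset and its complementation are described by disjointness alone.
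\end{proof}

\subsection*{Poles.}
A \emph{pole} of $\cR$ is an end of $S$ all of whose neighbourhoods are live. A pole is never an isolated puncture, so it is fixed by all finitely supported mapping classes.

\begin{lem}\label{Pole}
If $e$ is a pole of $\cR$, then there is a pole $e'$ of $\cR'$ such that a divider $U$ contains $e$ if and only if $\theta(U)$ contains $e'$.
\end{lem}

\begin{proof}
Let $V_1\supset V_2\supset\cdots$ be caps that are dividers and form a neighbourhood basis of $e$. For each divider $U$, the cap $V_n$ lies in $U$ or in $U^c$ once $n$ is large. The dividers $\theta(V_n)$ have the same property. By (T1), any sufficiently large region of $S'$ is filled by finitely many boundaries of dividers. So $\theta(V_n)$ is eventually disjoint from it. The sets $\theta(V_n)$ are nested, connected and have compact boundary. They therefore form a neighbourhood basis of an end $e'$, which has the stated property.
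\end{proof}

For the rest of this section and the next we fix $\theta$, $e$ and $e'$. Statements about $S$ apply equally to $S'$. A divider is \emph{inner} if it misses $e$.

\subsection*{Meets and joins.}
Let $U_1$ and $U_2$ be inner dividers that contain a divider $X$. Define $U_1\vee U_2$ to be the complement of the component of $S\setminus(U_1\cup U_2)$ containing $e$. Define $U_1\wedge U_2$ to be the component of $U_1\cap U_2$ containing $X$. Each is connected and live with connected live complement, so after straightening the boundary it is an inner divider.

With geodesic representatives, inclusion up to isotopy is actual inclusion. It follows that these are the least upper bound and the greatest lower bound among the inner dividers containing $X$. In particular $\theta$ preserves them. We write $[X,Z]$ for the lattice of dividers between $X$ and an inner divider $Z$.

A \emph{level} is an inner divider that is a cap.

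\begin{lem}\label{Levels}
The map $\theta$ takes levels to levels.
\end{lem}

\begin{proof}
We show that an inner divider $X$ has disconnected boundary if and only if there are inner dividers $X<W<Z$ such that $W$ has exactly one complement in the lattice $[X,Z]$.

Suppose $b_1$ and $b_2$ are distinct boundary curves of $X$. Choose disjoint caps $F_1,F_2\subset X^c$ that miss $e$, and attach $F_i$ to $b_i$ along disjoint arcs. Let $W_i$ be the result of attaching $F_i$ alone, and $Z$ the result of attaching both. Since $Z\setminus X$ has two components, $[X,Z]=[X,W_1]\times[X,W_2]$. So $W_2$ is the only complement of $W_1$.

Now suppose that $\partial X$ is connected, and let $W_2$ be a complement of $W_1$, where $X<W_1<Z$. If $\partial W_1$ and $\partial W_2$ did not cross, the piece of $S\setminus(\partial X\cup\partial W_1\cup\partial W_2)$ just outside $X$ would lie in both $W_1$ and $W_2$. This contradicts $W_1\wedge W_2=X$. So some curve $c$ of $\partial W_1$ crosses $\partial W_2$. The twist $T_c$ fixes $X$, $W_1$ and $Z$, and the dividers $T_c^k(W_2)$ are infinitely many complements of $W_1$.
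\end{proof}

\subsection*{Pairs of pants.}
By a \emph{pair of pants} we now mean a triple $P=(X,Z,D)$, where $X<Z$ are levels and $D$ is a cap with $Z=X+_sD$ for some arc $s$. We call $X$ the \emph{bottom}, $Z$ the \emph{top} and $D$ the \emph{side} of $P$. The side need not be live.

The curves $\partial X$, $\partial Z$ and $\partial D$ bound a three-holed sphere. The arc $\delta$ in it that joins $\partial X$ to $\partial Z$ is the \emph{seam} of $P$. Given levels $X<Z$, cutting $Z\setminus X$ along any arc from $\partial X$ to $\partial Z$ leaves a surface with one boundary circle. This is a cap unless it is a once-punctured disc, in which case no divider lies strictly between $X$ and $Z$.

Fix levels $X<Z$ with some divider strictly between them, and put $\Lambda=Z\setminus X$. Pairs of pants with bottom $X$ and top $Z$ then correspond to arcs across $\Lambda$. For such a pair of pants $P$, with seam $\delta$, set
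\[
I(P)=\{U\in[X,Z] : U\cap\delta\text{ is connected}\}.
\]
For an inner divider $W>X$ with $W\wedge Z=X$, set
\[
I(W)=\{U\in[X,Z] : (U\vee W)\wedge Z=U\}.
\]
We say that $W$ is \emph{thin for $P$} if $W\cap\Lambda$ consists of a collar of $\partial X$ and one band along $\delta$. Thin levels exist for every $P$: extend $\delta$ to a cap outside $Z$ that misses $e$, and attach this cap to $X$.

\begin{lem}\label{Thin}
The sets $I(P)$ are distinct, and they are exactly the maximal sets of the form $I(W)$. Moreover, $W$ is thin for $P$ if and only if $I(W)=I(P)$ and there are $U_1,U_2\in I(W)\setminus\{X\}$ with
\begin{equation}\label{meet}
(U_1\vee W)\wedge(U_2\vee W)=W.
\end{equation}
\end{lem}

\begin{proof}
Let $P=(X,Z,D)$ and $d=\partial D$. We first construct two elements $U_1,U_2$ of $I(P)$ strictly between $X$ and $Z$. If $D$ has positive genus, choose two non-separating arcs in $\Lambda$ from $\partial X$ to itself that miss $\delta$ and are not homologous modulo $2$. Let $U_i$ be $X$ together with a band along the $i$th arc. If $D$ is planar, divide its ends into two non-empty clopen sets. Let $U_i$ be obtained by attaching to $X$, along an arc missing $\delta$, a disc containing the $i$th set of ends.

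The boundary of $U_1$ crosses $d$, and $T_d$ preserves $I(P)$. So (T1) gives:
\begin{itemize}
\item[$(*)$] if an arc in $\Lambda$ crosses $d$, it meets the boundaries of the elements $T_d^k(U_1)$ of $I(P)$ arbitrarily often.
\end{itemize}
Any seam other than $\delta$ crosses $d$. Hence no set $I(P)$ is contained in another.

Next consider any $W>X$ with $W\wedge Z=X$. Let $U\in I(W)$, and let $\varepsilon$ be a geodesic arc in $W\cap\Lambda$ with endpoints on $\partial\Lambda$. No component of $\varepsilon\setminus U$ has both endpoints on $\partial U$, unless one of them is an endpoint of $\varepsilon$. Indeed, such a component would be an essential arc attached to $U$ inside both $U\vee W$ and $Z$, so their meet would be larger than $U$. We draw two conclusions.
\begin{itemize}
\item[(a)] The divider $W$ is connected and is not contained in $Z$, so $W\cap\Lambda$ contains a geodesic arc from $\partial X$ to $\partial Z$. If $P$ has this arc as its seam, then $I(W)\subset I(P)$.
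\item[(b)] Each arc of $\partial W\cap\Lambda$ meets $\partial U$ at most twice, for all $U\in I(W)$.
\end{itemize}

Suppose that $W$ is thin for $P$, and let $U\in I(P)$. The surface $Z\setminus U$ is connected, and remains so after cutting along the rest of $\delta$. Hence $U\cup W$ has connected complement, and represents $U\vee W$. Its intersection with $Z$ is $U$ with a band attached at one end, which is isotopic to $U$. So $I(P)\subset I(W)$, and equality holds by (a) and the incomparability of the sets $I(P)$. This proves the first assertion of the lemma.

For thin $W$, the dividers $U_1,U_2$ constructed above satisfy \eqref{meet}. In the first case, $U_1\vee W$ and $U_2\vee W$ are distinct and each differs from $W$ by a three-holed sphere. In the second case, the two pieces added to $W$ are planar and have no end in common.

Conversely, suppose $I(W)=I(P)$. By (b) and $(*)$, no arc of $\partial W\cap\Lambda$ crosses $d$. All these arcs are therefore parallel to the arc from $\partial Z$ to itself that separates $\partial X$ from $d$. If there is only one, then $W$ is thin for $P$, since $W$ is connected.

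If there are more, the two nearest to $X$ bound a strip in $W^c$. Let $\alpha$ be an arc across this strip. It is parallel to a subarc of $\partial Z$, so it is essential in $W^c$. Every $U\in[X,Z]$ other than $X$ crosses the strip, so $U\vee W$ contains $W\cup\alpha$ up to isotopy. Thus \eqref{meet} cannot hold.
\end{proof}

By Lemmas \ref{Levels} and \ref{Thin}, the map $\theta$ induces a bijection on pairs of pants, which we also call $\theta$. It respects bottoms, tops and thinness. We do not yet know that it respects sides.

\subsection*{Parallel pairs of pants.}
Let $P=(X,X+_sD,D)$ have top $Z$. A level $W>X$ is thin for $P$ exactly when it is disjoint from $D$ and its boundary meets $s$ once. In this case we obtain a new pair of pants
\[
P^W=(W,\,Z\vee W,\,D)
\]
with the same side. We call two pairs of pants \emph{parallel} if they are equivalent under the relation generated by $P\sim P^W$.

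The set $I(P^W)$ contains $U\vee W$ for every $U\in I(P)$. These elements include $T_d^k(U_1\vee W)$ for all $k$. So, as in $(*)$, no other pair of pants with the same bottom and top has this property. We conclude the following.

\begin{cor}\label{Parallel}
Two pairs of pants are parallel if and only if their images under $\theta$ are parallel.
\end{cor}

\section{Graphs of Curves}\label{Curves}

Call a cap \emph{spare} if it is the side of a pair of pants. Equivalently, it misses $e$ and is disjoint from some level. In this section we show that $\theta$ acts on spare caps. Pairs of pants with the same side are not always parallel, so we begin with two conditions under which they are.

\begin{lem}\label{Base}
Two pairs of pants with the same side are parallel if their bottoms contain a common level.
\end{lem}

\begin{proof}
Let $D$ be the side and $X$ the common level. Extending the defining arcs backwards to $\partial X$ shows that each pair of pants is parallel to one with bottom $X$. So it suffices to compare those defined by two arcs $s,s'$ from $\partial X$ to $\partial D$.

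If $s$ and $s'$ cross, follow $s'$ from $\partial X$ until it first meets $s$, and then continue along $s$. The new arc can be pushed off $s$, and it meets $s'$ fewer times; compare \cite{Hat}. We may therefore assume that $s$ and $s'$ are disjoint.

Let $Y$ be a large level containing $X\cup s\cup s'\cup D$. Both boundary circles of a neighbourhood of this set run along $\partial D$. So there is an arc $r$ from $\partial D$ to $\partial Y$ that misses $X\cup s\cup s'$. The boundary of the level $Y-_rD$ meets each of $s$ and $s'$ once. Hence both pairs of pants are parallel to $(Y-_rD,Y,D)$.
\end{proof}

\begin{lem}\label{Finger}
Let $P$ be a pair of pants with side $D$ whose top lies in a level $Y$, and let $(Y,Y^+,F)$ be a pair of pants. If $\tau$ is any arc from $\partial F$ to $\partial Y^+$ that misses $D$, then $Y^+-_\tau F$ is the top of a pair of pants parallel to $P$.
\end{lem}

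\begin{proof}
All arcs below lie in $Y^+\setminus(D\cup F)$. Let $r$ and $\sigma$ be disjoint arcs joining $\partial Y^+$ to $\partial D$ and $\partial F$ respectively. Write $L(r,\sigma)$ for the cap obtained from $Y^+$ by removing $D$ and $F$ along them. For a suitable choice of arcs, this cap contains the bottom of $P$. By (T2) and the invariance of $\cR$, it is therefore a level for every choice. Thus
\[
[r]=(Y^+-_rD,\,Y^+,\,D)
\]
is a pair of pants for every $r$. By Lemma \ref{Base}, $[r]$ is parallel to $P$ when $r$ misses the bottom of $P$.

Start with such an arc $r$. If it meets $\tau$, take the intersection point nearest to $F$ along $\tau$. Push $r$ from that point along $\tau$ and across $F$. The resulting arc $r'$ meets $\tau$ fewer times. Let $\sigma$ follow $\tau$ from $\partial F$ to the intersection point and then run beside $r$ to $\partial Y^+$. The level $L(r,\sigma)$ lies in the bottoms of both $[r]$ and $[r']$, so these are parallel by Lemma \ref{Base}.

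Repeating this step, we may assume that $r$ misses $\tau$. Then $(L(r,\tau),\,Y^+-_\tau F,\,D)$ is a pair of pants, and it is parallel to $[r]$ by Lemma \ref{Base}.
\end{proof}

We say that the pole $e$ is \emph{rich} if every neighbourhood of $e$ contains a level. If $e$ is rich, so is $e'$.

We say that $\theta$ is \emph{equivariant} if there is an isomorphism $\varphi:\Gamma\to\Gamma'$ between groups of finitely supported mapping classes of $S$ and $S'$ with the following properties.
\begin{itemize}
\item The groups preserve $\cR$ and $\cR'$, and $\theta(gU)=\varphi(g)\theta(U)$ for all $g\in\Gamma$ and all dividers $U$.
\item Every member of $\cR$ supports an element of $\Gamma$ that is pseudo-Anosov on it, and likewise for $\cR'$ and $\Gamma'$.
\end{itemize}

\begin{prop}\label{Sides}
Suppose that $e$ is rich or that $\theta$ is equivariant. Then there is a bijection $\Phi$ from the spare caps of $S$ to those of $S'$ that takes the side of each pair of pants $P$ to the side of $\theta(P)$. Both $\Phi$ and its inverse preserve inclusion and disjointness.
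\end{prop}

\begin{proof}
Let $P_1$ and $P_2$ have the same side $D$, and let $D_i$ be the side of $\theta(P_i)$. We must show that $D_1=D_2$. Choose a level $Y$ containing the tops of $P_1$ and $P_2$.

If $e$ is rich, there is a level $C$ disjoint from $Y$. Attach $C$ to the bottom of $P_i$ along an arc that extends the seam. The result is thin for $P_i$, so $P_i$ is parallel to a pair of pants whose bottom contains $C$. By Lemma \ref{Base}, $P_1$ and $P_2$ are parallel, and Corollary \ref{Parallel} gives $D_1=D_2$.

Now suppose that $\theta$ is equivariant, and assume for a contradiction that $D_2\not\subset D_1$. Choose a pair of pants $Q=(Y,Y^+,F)$ and write $\theta(Q)=(Y',Y'^+,F')$. Let $X_1$ be the bottom of $\theta(P_1)$. By (T1) there is an arc $\tau$ from $\partial F'$ to $\partial Y'^+$ that misses $X_1\cup D_1$ and crosses $\partial Y'$. By Lemma \ref{Base}, the pair of pants
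\[
Q_0=(Y'^+-_\tau F',\,Y'^+,\,F')
\]
is parallel to $\theta(Q)$. Hence $\theta^{-1}(Q_0)$ has side $F$.

The subsurface $Y'\setminus D_1$ contains $X_1$, so every sufficiently large region $R$ in it belongs to $\cR'$. For large $R$, both $\tau$ and $\partial D_2$ meet $R$ essentially. Let $g\in\Gamma'$ be a high power of an element supported on $R$ and pseudo-Anosov there. Then $g(\tau)$ misses $D_1$ and crosses $\partial D_2$. So the bottom $Z'$ of $gQ_0$ does not contain $D_2$. Put $Z=\theta^{-1}(Z')$.

By Lemma \ref{Finger} in $S'$, the level $Z'$ is the top of a pair of pants parallel to $\theta(P_1)$. Thus $Z$ is the top of one parallel to $P_1$, and so $Z\supset D$.

On the other hand, $g$ fixes $\theta(Q)$. Hence $\varphi^{-1}(g)$ fixes $Q$, and in particular it fixes $F$ and $Y^+$. It follows that $\theta^{-1}(gQ_0)=\varphi^{-1}(g)\,\theta^{-1}(Q_0)$ has bottom $Z$, top $Y^+$ and side $F$. So $Z=Y^+-_\sigma F$ for some arc $\sigma$, and $\sigma$ misses $D$ because $Z\supset D$. By Lemma \ref{Finger} in $S$, the level $Z$ is the top of a pair of pants parallel to $P_2$. Applying $\theta$ gives $Z'\supset D_2$, a contradiction.

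Thus $D_2\subset D_1$, and $D_1=D_2$ by symmetry. In either case $\Phi$ is well defined, and the same argument for $\theta^{-1}$ gives its inverse.

It remains to compare two spare caps $E_1$ and $E_2$. Choose a level $Y$ containing the tops of pairs of pants with these sides, and choose a pair of pants $(Y,Y^+,F)$. Let $\cZ$ be the set of bottoms of pairs of pants with top $Y^+$ and side $F$. These are all the caps $Y^+-_\tau F$. Let $\cZ(E_i)$ consist of those that contain $E_i$. By Lemma \ref{Finger}, they are exactly the members of $\cZ$ that are tops of pairs of pants with side $E_i$. So $\theta$ carries $\cZ$ and $\cZ(E_i)$ to the analogous sets in $S'$. The proof is completed by two criteria.
\begin{enumerate}
\item $E_1\subset E_2$ if and only if $\cZ(E_2)\subset\cZ(E_1)$.
\item $E_1$ and $E_2$ are disjoint if and only if there is a pair of pants $(B,Y,E_2)$ such that every member of $\cZ$ containing $B$ lies in $\cZ(E_1)$.
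\end{enumerate}
The forward implication in (1) is clear. In (2), take $B=Y-_rE_2$ with $r$ missing $E_1$; this is a level by (T2). For the converses, let $A$ be $E_2$ or $B$ respectively. If $E_1\not\subset A$, then (T1) gives an arc $\tau$ that misses $A$ and crosses $\partial E_1$. The member $Y^+-_\tau F$ of $\cZ$ then contains $A$ but not $E_1$.
\end{proof}

A cap that misses $e$ is determined by its boundary. Two such caps have disjoint boundaries exactly when they are nested or disjoint. So $\Phi$ is an isomorphism between the graphs spanned by the boundaries of spare caps.

\begin{proof}[Proof of Theorem \ref{Graphs}]
Let $\psi:\cC_\cF(S)\to\cC_{\cF'}(S')$ be an isomorphism. Let $\cR$ be the family of regions that contain a member of $\cF$ as a non-peripheral curve, and define $\cR'$ in the same way. Let $\cV$ consist of the finite subsets of $\cF$ that have at least two elements and are connected under crossing. For $a\in\cV$, let $\pi(a)$ and $\pi'(a)$ be the regions filled by $a$ and $\psi(a)$. These maps are onto $\cR$ and $\cR'$ by (T1). The regions $\pi(a)$ and $\pi(b)$ are disjoint exactly when no curve of $a$ crosses a curve of $b$. So we have a correspondence, and hence a map $\theta$.

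An end $e$ at which $\cF$ is small is a rich pole of $\cR$. Every cap missing $e$ is then spare, and likewise in $S'$. So Proposition \ref{Sides} gives an isomorphism $\Sep(S)\to\Sep(S')$. By Proposition \ref{Sep} it is induced by a homeomorphism $h$.

Let $Z$ be a level. By (T1), the boundaries of the sides of pairs of pants with bottom $Z$ fill $Z^c$. Hence $h(Z)=\theta(Z)$. By Lemma \ref{Theta}, $\psi$ matches the non-peripheral members of $\cF$ in $Z$ with those of $\cF'$ in $\theta(Z)$, and similarly for $Z^c$. A curve crosses $\partial Z$ exactly when it crosses such members on both sides. Therefore, for each $c\in\cF$, the curves $\psi(c)$ and $h(c)$ cross the same boundaries of levels.

Finally, boundaries of levels distinguish any two curves $a\ne b$. To see this, take a level whose boundary $z$ is far from both. After exchanging $a$ and $b$ if necessary, the component of the complement of $a$ that contains $z$ meets $b$ essentially. By (T1), some image of $z$ under twists in this component misses $a$ and crosses $b$. So $\psi(c)=h(c)$.
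\end{proof}

\section{Normal Subgroups}\label{Normal}

We now construct a correspondence from an isomorphism of groups. Suppose a group of mapping classes preserves a region $R$. We say that it is \emph{large on $R$} if its image in the mapping class group of the interior of $R$ contains two independent pseudo-Anosov elements. The following facts can be found in \cite[Chapters 7 and 8]{Iv92} and \cite{BLM}.

\begin{fact}\label{NT}
In the mapping class group of a surface of finite type, the following hold.
\begin{enumerate}
\item An infinite subgroup normalised by a large subgroup is large.
\item Two independent pseudo-Anosov elements have finite common centraliser.
\item Every subgroup has a finite index subgroup that fixes a multicurve and each complementary piece, and that on each piece is trivial, cyclic pseudo-Anosov, or large.
\item Solvable subgroups are virtually abelian.
\end{enumerate}
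\end{fact}

Let $N$ be a non-trivial subgroup of $\Map^\pm(S)$ normalised by all Dehn twists, and let $G$ have finite index in $N$. Write $G_0$ for the normal subgroup of finitely supported elements of $G$. For a subgroup $H$ and a region $R$, write $H_R$ for the elements of $H$ supported in $R$. Let $\cR_N$ be the set of regions $R$ on which $N_R$ has infinite image.

\begin{lem}\label{Family}
The set $\cR_N$ is a family, and it has the following properties.
\begin{enumerate}
\item The group $G_R$ is large on $R$ for each $R\in\cR_N$.
\item If a finitely supported element of $N$ preserves a region $R$ and has infinite order on it, then $R\in\cR_N$.
\item The centraliser of $G_0$ in $\Map^\pm(S)$ is trivial.
\item If $N$ is non-discrete, then $\cR_N$ has a pole.
\end{enumerate}
\end{lem}

\begin{proof}
If $f\in N$ moves a curve $c$, then $N$ contains the commutator
\begin{equation}\label{comm}
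fT_cf^{-1}T_c^{-1}=T_{f(c)}^{\pm1}T_c^{-1}.
\end{equation}
This has infinite order on all sufficiently large regions. If $f$ preserves orientation, it has infinite order on any region containing $c$ and $f(c)$ as non-peripheral curves. So $\cR_N$ is non-empty and (2) holds. The set $\cR_N$ is clearly invariant and closed under enlargement.

The group $N_R$ is normalised by the twists in $R$, so (1) follows from Fact \ref{NT}(1). An element centralising $G_0$ preserves each member of $\cR_N$, by (1). Lemma \ref{Faithful}, applied to their boundaries, then gives (3).

For (4), let $K$ be a region whose complementary components are caps of infinite type. Choose $f\ne1$ in $N$ that is the identity on a region containing $\partial K$ and $K$ well inside its interior. By the Alexander method, $f$ moves a curve in some component of $K^c$. By \eqref{comm}, that component is live. Since each $K^c$ has finitely many components, letting $K$ exhaust $S$ gives a nested sequence of live components. They determine a pole.
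\end{proof}

Let $N'$ and $G'$ be groups of the same kind for $S'$, and let $\varphi:G\to G'$ be an isomorphism.

\begin{lem}\label{Finite}
We have $\varphi(G_0)=G_0'$.
\end{lem}

\begin{proof}
The normal subgroups $G_0$ and $\varphi^{-1}(G_0')$ of $G$ do not commute, by Lemma \ref{Family}(3). So their intersection $M$ is non-trivial. A non-trivial finitely supported mapping class has infinite order on every sufficiently large region $K$. Since $G_K$ normalises $M_K$, Fact \ref{NT}(1) shows that $M_K$ is large on $K$ for all large $K$.

We claim that $g\in G$ is finitely supported if and only if it centralises a finite index subgroup of the centraliser $C_G(A)$, for some finite set $A\subset M$. The same criterion then holds in $G'$ with $\varphi(M)=G_0'\cap\varphi(G_0)$, and the lemma follows.

Suppose that $g$ is finitely supported. Take a large region $K$ containing its support, and let $A$ consist of two elements of $M_K$ that are independent pseudo-Anosov elements on $K$. The group $C_G(A)$ preserves $K$. By Fact \ref{NT}(2), a finite index subgroup of it acts trivially on the interior of $K$, and so commutes with $g$.

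Conversely, suppose that $g$ satisfies the condition for $A$. Choose a region $K$ supporting $A$ whose complementary components are caps of infinite type. Then $g$ commutes with a power of every element of $G$ supported in $K^c$. Let $V$ be a component of $K^c$. If $V$ is live, then $g$ preserves every member of $\cR_N$ in $V$. By Lemma \ref{Faithful} it fixes every curve in $V$.

If $V$ is not live, let $c$ be a non-peripheral curve in $V$ such that $g(c)$ is also disjoint from $K$. Suppose $g(c)\ne c$. The commutator \eqref{comm} of $g$ and $T_c$ then preserves a large region of $V$ and has infinite order on it. This holds whether or not $g(c)$ lies in $V$, and contradicts Lemma \ref{Family}(2).

So $g$ fixes every curve outside some region. By the Alexander method, it is finitely supported.
\end{proof}

\subsection*{Active subsurfaces.}
A finitely generated subgroup $H$ of $G_0$ is supported in a region. Apply Fact \ref{NT}(3) in a much larger region, and let $A(H)$ be the union of the pieces on which the resulting finite index subgroup is large. This subsurface does not depend on the choices. Its components belong to $\cR_N$ by Lemma \ref{Family}(2). By Lemma \ref{Family}(1), every member of $\cR_N$ has the form $A(H)$.

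\begin{lem}\label{Corr}
Let $\cV$ be the set of finitely generated subgroups $H\le G_0$ for which $A(H)$ is non-empty and connected. The maps $H\mapsto A(H)$ and $H\mapsto A(\varphi(H))$ form a correspondence between $\cR_N$ and $\cR_{N'}$.
\end{lem}

\begin{proof}
For finitely generated subgroups of $G_0$, write $H_1\perp H_2$ if they have finite index subgroups whose commutator subgroups commute. By Lemma \ref{Finite}, $\varphi$ preserves this relation. We show that it holds exactly when $A(H_1)$ and $A(H_2)$ are disjoint.

By Fact \ref{NT}(3) and (4), a suitable finite index subgroup of $H_i$ has abelian image on each component of the complement of $A(H_i)$. Its commutator subgroup is therefore supported in $A(H_i)$. This gives one direction.

For the other, the commutator subgroup of a sufficiently deep finite index subgroup of $H_i$ is still large on each component of $A(H_i)$. If the two commutator subgroups commute, then each preserves the active subsurface of the other. So a component of $A(H_1)$ and a component of $A(H_2)$ are disjoint or equal. Equality is excluded by Fact \ref{NT}(2).

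In particular, $A(H)$ is empty exactly when $H\perp H$. It remains to recognise connectedness. Write $H^\perp=\{J:J\perp H\}$. We claim that a non-empty $A(H)$ is disconnected if and only if there are subgroups $H_1$ and $H_2$ such that
\begin{itemize}
\item $H_1\perp H_2$, but $H_1\not\perp H$ and $H_2\not\perp H$; and
\item the set $H_1^\perp$ is preserved under conjugation by a finite index subgroup of $H$.
\end{itemize}
If $A(H)$ is disconnected, choose $H_1$ and $H_2$ whose active subsurfaces are two of its components. If $A(H)$ is connected, any finite index subgroup of $H$ contains an element $f$ that is pseudo-Anosov on $A(H)$. When $A(H_1)$ and $A(H_2)$ both meet $A(H)$, the subsurface $f^k(A(H_2))$ meets $A(H_1)$ for large $k$. So the two conditions cannot both hold. This proves the claim, and shows that $\varphi$ carries $\cV$ onto the analogous set for $G'$.
\end{proof}

\subsection{Proofs of the main theorems}

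\begin{proof}[Proof of Theorem \ref{Iso}]
Let $\varphi:G\to G'$ be the given isomorphism. Lemmas \ref{Corr} and \ref{Theta} give an isomorphism $\theta$ between the posets of dividers for $\cR_N$ and $\cR_{N'}$. By construction and Lemma \ref{Family}(1), it is equivariant with respect to $\varphi:G_0\to G_0'$. By Lemma \ref{Family}(4), $\cR_N$ has a pole $e$.

Let $\cF$ and $\cF'$ be the sets of boundaries of spare caps in $S$ and $S'$. Both are invariant. Proposition \ref{Sides} gives an isomorphism $\Phi:\cC_\cF(S)\to\cC_{\cF'}(S')$, and $\Phi(gc)=\varphi(g)\Phi(c)$ for all $g\in G_0$.

Given a neighbourhood of $e$, choose levels $X<Z$ with $X^c$ inside it and with $Z\setminus X$ of high complexity. The side of a pair of pants with bottom $X$ and top $Z$ lies in the neighbourhood, misses $e$, and properly contains other spare caps. So $\cF$ is small at $e$. By Theorem \ref{Graphs}, $\Phi$ is induced by a homeomorphism $h$.

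For $g\in G_0$, the mapping classes $\varphi(g)$ and $hgh^{-1}$ agree on $\cF'$, so they are equal by Lemma \ref{Faithful}. For arbitrary $g\in G$, it follows that $\varphi(g)$ and $hgh^{-1}$ induce the same automorphism of $G_0'$. They are equal by Lemma \ref{Family}(3), which also gives the uniqueness of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dichotomy}]
The maps from $\Map^\pm(S)$ to $\Aut N$ and to $\Comm N$ are surjective by Theorem \ref{Iso}, and injective by Lemma \ref{Family}(3). The group $\Map^\pm(S)$ is second countable, so its discrete subgroups are countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Surfaces}]
Suppose that every finite-type subsurface can be displaced, and let $N$ be a non-trivial normal subgroup. It contains a finitely supported element $f\ne1$. Any region $K$ containing the support of $f$ can be moved off itself, so some conjugate of $f$ is the identity on $K$. Thus $N$ is non-discrete, and Theorem \ref{Dichotomy} applies.

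Now suppose that $S$ has a nondisplaceable subsurface of finite type. By \cite[Theorem 3.13]{HQR}, $\Map(S)$ has a non-trivial free normal subgroup. By Lemma \ref{Family}(3), this subgroup does not commute with its conjugate by an orientation-reversing element. So the intersection $F$ of the two is a non-trivial free normal subgroup of $\Map^\pm(S)$.

Assume that $F$ is geometric. Then $\Aut F$ is uncountable, so $F$ has infinite rank. Choose $R\in\cR_F$ and two elements of $F_R$ that are independent pseudo-Anosov elements on $R$. They involve only finitely many members of a basis of $F$. The automorphisms that invert some of the other basis elements, and fix the rest, form an infinite group of exponent two. The corresponding mapping classes centralise the two chosen elements, so they act on $R$ through a finite group. Hence some involution $h\ne1$ acts trivially on the interior of $R$.

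Every curve lies in an $h$-invariant region containing $R$. On that region $h$ is realised by an isometry that is the identity on $R$, and hence everywhere. So $h$ fixes every curve, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{Series} and \ref{Braid}]
If $N$ is non-discrete, Lemma \ref{Family} shows that it contains non-abelian free groups supported outside any given region. So every term of its lower central series and derived series is non-discrete, and Theorem \ref{Dichotomy} applies. The Torelli group is non-discrete because it contains all separating twists.

The group $B_\infty$ is the group of finitely supported mapping classes of $\mathbb C\setminus\mathbb N$. On any disc with finitely many punctures, an orientation-preserving homeomorphism agrees with a finitely supported one. So a non-trivial normal subgroup $N$ of $B_\infty$ is normal in $\Map(\mathbb C\setminus\mathbb N)$. It is non-discrete, since such a disc can be moved off any region. By Theorem \ref{Iso}, $\Aut N$ is the normaliser of $N$, which is one of the two groups in the statement.
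\end{proof}

\end{document}
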